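\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ct}{\mathrm{c}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\fo}{\mathrm{for}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
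\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sh}{\operatorname{Sh}}

\title[Cohomology of smooth quandles]
{Cohomology of modules over smooth quandles and a van Est theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A30; Secondary 22E41; 17B56; 53C35; 57K12}

\keywords{Quandles; Continuous cohomology; Regular $s$-manifold; Lie-Yamaguti algebra; Symmetric space}

\begin{document}

\begin{abstract}
We determine the continuous cohomology of a connected transitive smooth quandle
with virtually polycyclic fundamental group,
in all degrees and with coefficients in any linear quandle module.
It is finite dimensional, and is a Tor group formed from the cochains of two Lie groups.
We also prove a van Est theorem, which links the cohomology of a regular $s$-manifold
to its Lie-Yamaguti algebra, and give a closed formula for all symmetric spaces.
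For the hyperbolic plane, the Betti numbers are the Fibonacci numbers.
\end{abstract}

\maketitle

\section{Introduction}

Quandle cohomology was introduced in \cite{CJKLS}
as a source of invariants of knots and knotted surfaces,
and was extended to coefficients in quandle modules in \cite{AG}.
Many natural quandles are manifolds,
for instance symmetric spaces and conjugacy classes of Lie groups.
For these one wants to know the continuous or smooth cocycles.

Takahashi (\cite{Tak20}) showed that a regular module
over a simply-connected regular $s$-manifold
amounts to a representation of the tangent Lie-Yamaguti algebra,
together with a compatible automorphism.
This leaves open what the cohomology of such a module is,
and how much of it is determined by the infinitesimal data.
For Lie groups both questions are answered by the theorems of van Est (\cite{vE}, \cite{HM}).
We answer them here for transitive smooth quandles.

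\subsection{Continuous cohomology of quandles}

Continuous quandle cohomology was defined by Elhamdadi, Saito and Zappala (\cite{ESZ}).
They described $H^1$ for real Alexander quandles and gave examples with $H^2\neq0$.
Nosaka (\cite{Nos18}) proved that a continuous real rack cocycle
on a compact ``semi-homogeneous'' quandle is cohomologous to a constant.
We know of no earlier calculation in all degrees in which
the higher continuous quandle cohomology of a connected transitive smooth quandle is nonzero,
nor of a general finiteness theorem.
A transitive quandle of positive dimension has no neutral element,
so the differentiation of cocycles on Lie racks (\cite{Covez}) does not apply to it.

\subsection{Quandles, groups and loop spaces}

More is known for discrete quandles $G/H$.
Eisermann (\cite{Eis}) described the second homology in terms of a stabilizer.
Etingof and Gra\~na (\cite{EG}) used the fact that inner automorphisms act trivially on cohomology,
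and Clauwens (\cite{Cl}) studied a covering of the rack space as a topological monoid.
Recently Nosaka (\cite{Nos26}) gave loop space models for connected quandles,
and calculated the integral homology of families of finite quandles from the cofiber of $BH\to BG$.
The idea of attaching discs to $BG$ along a conjugacy class
occurs in work on Hurwitz spaces (\cite{EVW}; see \cite{RW} for their relation to racks).
There is also an analogy with Pirashvili's comparison
of Leibniz homology with Lie algebra homology (\cite{Pir}).

These works lie behind the shape of our answer.
They do not treat continuous cochains, and our proofs do not depend on them.

\subsection{Main result}

Let $Q$ be a connected transitive smooth quandle, $q\in Q$ a point
and $\cA$ a linear quandle module over $Q$.
We can write $Q=G/H$, where $G$ is a connected Lie group acting on $\cA$,
and the operation comes from an automorphism $\Phi$ of $G$.
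Let $V$ be the fiber $\cA_q$ and $W$ the space of inner derivations of $\cA$.
These are finite dimensional representations of $H$ and $G$, respectively.
From continuous group cochains we form
\begin{align*}
\cC&=C^*(G;\bR)\oplus C^*(G;\bR)[-1]\oplus C^*(H;\bR)[-2],\\
\cC(\cA)&=C^*(G;W)\oplus C^*(G;W)[-1]\oplus C^*(H;V)[-1]\oplus C^*(H;W)[-2].
\end{align*}
With the differentials and products of Constructions \ref{const_C} and \ref{const_CA},
$\cC$ is a differential graded (dg) algebra and $\cC(\cA)$ is a right dg module over it.
One may think of $\cC$ as the cochains of the mapping torus of $\Phi$ on $BG$,
with $BH\times D^2$ attached along $BH\times S^1$.
Using cochains of the Lie algebras instead,
we obtain finite dimensional versions $\cC_{\inf}$ and $\cC_{\inf}(\cA)$.

We write $H^*_\ct$, $H^*_\sm$ and $H^*_\fo$ for quandle cohomology defined by
continuous cochains, smooth cochains and formal power series at $(q,\dots,q)$.

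\begin{theorem}[=Theorem \ref{thm_main}]
(1)
Assume that $\pi_1(Q)$ is virtually polycyclic.
This holds for every connected regular $s$-manifold
and every connected transitive quandle variety over $\bC$.
Then
\[
H^*_\sm(Q;\cA)\cong H^*_\ct(Q;\cA)\cong\Tor^{\cC}(\cC(\cA),\bR),
\]
and these spaces are finite dimensional in each degree.

(2)
We have $H^*_\fo(Q;\cA)\cong\Tor^{\cC_{\inf}}(\cC_{\inf}(\cA),\bR)$.
For a regular module over a regular $s$-manifold,
the right hand side is constructed from the representation $V$
of the infinitesimal $s$-manifold $(T_qQ,d_qs_q)$.

(3)
If $Q$ is simply-connected and $H^i(Q;\bR)=0$ (singular cohomology) for $1\le i\le k$,
then the Taylor expansion $H^n_\sm(Q;\cA)\to H^n_\fo(Q;\cA)$
is bijective for $n\le k$ and injective for $n=k+1$.
\end{theorem}

For trivial coefficients the Tor group can often be evaluated.
The following applies to every connected affine symmetric space.

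\begin{theorem}[=Theorem \ref{thm_elliptic}]
Let $Q=G/H$ be a connected regular $s$-manifold with transvection group $G$,
and assume that $d_qs_q$ preserves an inner product on $T_qQ$.
Choose maximal compact subgroups $K_H\subseteq H$ and $K\subseteq G$
with $K_H\subseteq K=\Phi(K)$,
and let $f(t)$ be the Poincar\'e series of
$\Tor^{C^*(\fg,K)^\Phi}(C^*(\fh,K_H),\bR)$.
Then
\[
\sum_{n\ge1}\dim H^n_\ct(Q;\bR)\,t^n=\frac{t f(t)}{1+t-tf(t)}.
\]
\end{theorem}

For a Riemannian symmetric space $G/K$ of noncompact type
with $\operatorname{rank}G=\operatorname{rank}K$,
$f(t)$ is the Poincar\'e series of the loop space of the compact dual.
For the hyperbolic plane this gives the Betti numbers $1,1,2,3,5,8,\dots$.
We also show that the quandle of parabolic elements of $\mathrm{PSL}_2(\bC)$
has $\dim H^n_\ct=2^{n-1}$,
and we prove a Whitehead lemma for semisimple regular $s$-manifolds.

The proof of the main theorem has two steps.
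On the quandle cochain complex $N$, the symmetry at $q$ is homotopic to the identity
by an $H$-equivariant homotopy, and this allows us to form a $\cC$-module $\cC(N)$.
First, $N$ can be recovered from $\cC(N)$ by an argument of Eilenberg-Moore type.
Second, each term of $N$ in positive degree is an induced representation,
so that almost all of $\cC(N)$ cancels by Shapiro's lemma.
What remains is $\cC(\cA)$.

\subsection{Plan of the paper}

In Section 2 we construct the group $G$ and the complexes of quandle cochains.
The two steps above are carried out in Sections 3 and 4,
and the main theorem is proved in Section 5.
Section 6 contains the calculations.

\section{Quandle modules and their cochains}

Manifolds are second countable, and vector bundles are real and of finite rank.
Our conventions for quandles are those of \cite{Tak20}.
Thus $s_x(y)=x\rhd y$, and $Q$ is \emph{transitive}
if the group generated by the $s_x$ acts transitively.
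A \emph{regular $s$-manifold} is a smooth quandle
for which $1-d_xs_x$ is invertible on $T_xQ$ for all $x$.
If it is connected, it is transitive (\cite[Proposition II.33]{Kow}).

From now on, $Q$ is a connected transitive smooth quandle with a base point $q$.
By a theorem of Ishikawa (\cite{Ish}, see \cite[\S2]{Tak20}),
the transvection group $\Tr(Q)=\langle s_xs_q^{-1}\mid x\in Q\rangle$
is a connected Lie group acting smoothly and transitively on $Q$,
and conjugation by $s_q$ is a smooth automorphism of it.

\begin{definition}
A \emph{linear quandle module} over $Q$ is a vector bundle $\cA$
with smooth families of isomorphisms $\eta_{xy}:\cA_y\to\cA_{x\rhd y}$
and linear maps $\tau_{xy}:\cA_x\to\cA_{x\rhd y}$ such that
\[
(x,a)\rhd(y,b)=(x\rhd y,\eta_{xy}b+\tau_{xy}a)
\]
makes $\cA$ a quandle.
We write $\eta_x$ for the bundle automorphism $s_{(x,0)}$.
The module is \emph{regular} if $1-\eta_{qq}$ is invertible.
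The trivial module $\bR$ is $Q\times\bR$ with $\eta_{xy}=1$ and $\tau_{xy}=0$.
\end{definition}

\subsection{$\Phi$-spaces for modules}

\begin{definition}\label{def_phi}
A \emph{$\Phi$-space for $\cA$} is a triplet $(G,H,\Phi)$,
where $G$ is a connected Lie group acting smoothly on $\cA$
by automorphisms of both the vector bundle and the quandle,
and $\Phi$ is an automorphism of $G$, such that the following hold.
\begin{enumerate}
\item[(P1)]
$G$ is transitive on $Q$, and the stabilizer $H$ of $q$ is fixed pointwise by $\Phi$.
\item[(P2)]
$\Phi(g)$ acts on $\cA$ as $\eta_qg\eta_q^{-1}$.
\item[(P3)]
$G$ is generated by the elements $g\Phi(g)^{-1}$.
\end{enumerate}
We write $\fg$, $\fh$ for the Lie algebras and $\varphi$ for the differential of $\Phi$.
\end{definition}

Note that $g\Phi(g)^{-1}$ acts as $\eta_{gq}\eta_q^{-1}$.

\begin{lemma}\label{lem_words}
Let $\Phi$ be an automorphism of a connected Lie group $G$ satisfying (P3).

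(1)
Near any point of $G$, we can write $g=\prod_{i=1}^m(g_i\Phi(g_i)^{-1})^{\pm1}$,
where the $g_i$ are smooth functions of $g$.

(2)
The subspace $(1-\varphi)\fg$ generates $\fg$ as an ideal.
\end{lemma}

\begin{proof}
(1)
The countably many maps $G^m\to G$ of this form cover $G$.
By Sard's theorem one of them is submersive at some point, and so has a local section.
Multiplying by a fixed word moves this section to any given point.

(2)
Let $\mathfrak n$ be the ideal in question.
Then $\Phi$ induces the identity on the simply-connected group with Lie algebra $\fg/\mathfrak n$.
Calculating in the universal cover of $G$,
we see that every $g\Phi(g)^{-1}$ lies in the connected Lie subgroup with Lie algebra $\mathfrak n$.
This subgroup is therefore $G$.
\end{proof}

\begin{lemma}\label{lem_exist}
The group $G$ generated by the $\eta_x\eta_q^{-1}$ is a connected Lie group.
With conjugation by $\eta_q$, it gives a $\Phi$-space for $\cA$.
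\end{lemma}

\begin{proof}
Let $E$ be the group of bundle automorphisms $\gamma$ of $\cA$
which cover an element $\bar\gamma\in\Tr(Q)$
and satisfy $\gamma\eta_x\gamma^{-1}=\eta_{\bar\gamma x}$ for all $x$.
It contains $G$ and is normalized by $\eta_q$.
By Lemma \ref{lem_words} (1) for $\Tr(Q)$,
the map $E\to\Tr(Q)$ has a section near each point
which is a smooth family of bundle automorphisms.
Its kernel $E_1$ is the unit group of the algebra of endomorphisms of $\cA$
that commute with all $\eta_x$.
By transitivity this algebra embeds into $\mathrm{End}(\cA_q)$,
so $E_1$ is a Lie group acting smoothly on $\cA$.

The local sections give charts $O\times E_1\to E$, with $O$ open in $\Tr(Q)$.
A map from a manifold to $E$ is smooth in these charts
if and only if it is a smooth family of bundle automorphisms
and its image in $\Tr(Q)$ is smooth,
since the $E_1$-coordinate can be read off on $\cA_q$.
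Hence $E$ is a Lie group acting smoothly on $\cA$, and conjugation by $\eta_q$ is smooth.

The subgroup $G$ is path-connected,
so it is a connected Lie subgroup by Yamabe's theorem (\cite{Yamabe}).
It is normalized by $\eta_q$ and maps onto $\Tr(Q)$.
Conditions (P1)--(P3) follow from $g\eta_qg^{-1}=\eta_{gq}$.
\end{proof}

We fix a $\Phi$-space for $\cA$; any choice will do.
The hypothesis on $\pi_1(Q)$ enters only through the next lemma.

\begin{lemma}\label{lem_finite}
(1)
If $\pi_1(Q)$ is virtually polycyclic,
then the continuous cohomology groups of $G$ and of $H$
with finite dimensional coefficients are finite dimensional.

(2)
If $Q$ is a regular $s$-manifold or a quandle variety over $\bC$,
then $\pi_1(Q)$ is virtually polycyclic.
\end{lemma}

\begin{proof}
(1)
For $G$ and the identity component $H^\circ$ this follows from van Est's theorem (\cite{HM}).
The group $\pi_0(H)$ is a quotient of $\pi_1(Q)$, hence of type $FP_\infty$,
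and we apply the Hochschild-Serre spectral sequence.

(2)
Take $G=\Tr(Q)$.
As $\pi_1(G)$ is finitely generated abelian,
it suffices to show that $\pi_0(H)$ is virtually polycyclic.
For a quandle variety, $G$ and $H$ are algebraic (\cite{Tak16}), so $\pi_0(H)$ is finite.

Let $Q$ be a regular $s$-manifold.
Let $S$ be the radical of $G$, $\bar G$ the adjoint group of $G/S$,
and $S'$ the kernel of $G\to\bar G$.
The fundamental group of a solvmanifold is polycyclic (\cite{Mos}),
hence so is $\pi_0(H\cap S)$.
Since $S'/S$ is discrete and finitely generated abelian, $\pi_0(H\cap S')$ is polycyclic too.
By regularity, $\fh$ is the generalized eigenspace of $\varphi$ for $1$,
so it maps onto $\mathrm{Lie}(\bar G^\Phi)$.
The group $\bar G^\Phi$ is open in a real algebraic group, and so has finitely many components.
Thus $H^\circ(H\cap S')$ has finite index in $H$.
\end{proof}

\subsection{Quandle cochains}

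For $n\ge1$, an \emph{$n$-cochain} is a map $f$ on $Q^n$
with $f(x_1,\dots,x_n)\in\cA_{x_n}$,
which vanishes whenever $x_i=x_{i+1}$ for some $i$.
Its coboundary is
\begin{equation}\label{eq_delta}
\begin{split}
\delta f(x_1,\dots,x_{n+1})
={}&\sum_{i=1}^n(-1)^if(x_1,\dots,\widehat{x_i},\dots,x_{n+1})\\
&-\sum_{i=1}^n(-1)^i\eta_{x_i}^{-1}f(x_1,\dots,x_{i-1},x_i\rhd x_{i+1},\dots,x_i\rhd x_{n+1})\\
&+(-1)^n\eta_{x_n}^{-1}\tau_{x_nx_{n+1}}f(x_1,\dots,x_n).
\end{split}
\end{equation}
Replacing $f$ by $\eta_{x_1}\cdots\eta_{x_{n-1}}f$ gives the complex of \cite{AG} and \cite{ESZ},
up to signs and the order of the variables.

We write $N^n_\ct$ and $N^n_\sm$ for the Fr\'echet spaces of continuous and smooth $n$-cochains.
We write $N^n_\fo$ for the space of formal $n$-cochains,
that is, power series at $(q,\dots,q)$ vanishing on the same diagonals.
Formula \eqref{eq_delta} makes sense for these, since $q\rhd q=q$.
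The group $G$ acts on cochains by $(gf)(x_1,\dots,x_n)=gf(g^{-1}x_1,\dots,g^{-1}x_n)$,
and $\fg$ acts on smooth and formal cochains.
The operator induced in the same way by $\eta_q$ is denoted by $z$.
All these operators commute with $\delta$.

The $1$-cocycles, or \emph{derivations}, are the sections satisfying
$f(x\rhd y)=\eta_{xy}f(y)+\tau_{xy}f(x)$, i.e. those whose graphs are subquandles.
Let $V=\cA_q$, with $z$ acting as $\eta_{qq}$.
For $a\in V$ define a section $\tau(a)$ by
\[
\tau(a)(y)=\tau_{q,s_q^{-1}(y)}a.
\]
Fiberwise translation by $\tau(a)$ is the quandle automorphism $s_{(q,a)}\eta_q^{-1}$,
so $\tau(a)$ is a derivation.
Let $W$ be the span of the $G$-translates of $\tau(V)$, the space of \emph{inner derivations},
and let $\varepsilon:W\to V$ be evaluation at $q$.
The maps $\tau$ and $\varepsilon$ commute with $H$ and $z$.
For regular modules, $W$ is the representation of the enveloping algebra
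that appears in \cite[\S5]{Tak20} and \cite{Tak24}.

\begin{lemma}\label{lem_W}
The space $W$ is finite dimensional, and
\begin{equation}\label{eq_te}
\varepsilon\tau=1-z\ \text{ on }V,\qquad\tau\varepsilon=1-z\ \text{ on }W.
\end{equation}
\end{lemma}

\begin{proof}
A connected Lie group has a finitely generated dense subgroup.
By (P3), there is thus a finite set $X\ni q$
such that the orbit of $q$ under $\langle s_x\mid x\in X\rangle$ is dense in $Q$.
The zero set of a continuous derivation is closed,
and is stable under $s_x^{\pm1}$ for each of its points $x$.
So a derivation vanishing on $X$ is zero, and $\dim W<\infty$.
The first identity in \eqref{eq_te} is $\eta_{qq}+\tau_{qq}=1$.
The second is the derivation identity with $x=q$.
\end{proof}

\begin{definition}
For $N=N_\ct,N_\sm,N_\fo$, put $N^0=W$,
and let $\delta:N^0\to N^1$ be the inclusion or the Taylor expansion.
The cohomology groups of these complexes are denoted by
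$H^n_\ct(Q;\cA)$, $H^n_\sm(Q;\cA)$ and $H^n_\fo(Q;\cA)$.
\end{definition}

For $n\ge2$, $H^n_\ct$ is the cohomology of \cite{ESZ}.
In degree $1$ we have divided the derivations by the inner ones.
For the trivial module, $W=0$.

Put $L^0=V$, and for $n\ge1$ let $L^n\subseteq N^n$ consist of the cochains vanishing for $x_1=q$.
Setting the first variable equal to $q$ gives maps
\[
\ev:N^{n+1}\to L^n\qquad(n\ge0)
\]
with kernel $L^{n+1}$.
Define an operator $e$ of degree $-1$ on $N$ by
\[
e=0\text{ on }N^0,\qquad e=-\tau\circ\ev\text{ on }N^1,\qquad e=-z\circ\ev\text{ on }N^n\ (n\ge2).
\]
It commutes with $H$, or with $\fh$ in the formal case.

\begin{lemma}\label{lem_homotopy}
We have $\delta e+e\delta=z-1$.
\end{lemma}

\begin{proof}
On $N^0$ this is \eqref{eq_te}.
Let $f\in N^n$ and put $x_1=q$ in \eqref{eq_delta}.
The terms with $i=1$ give $z^{-1}f-f$.
The other terms give $-\delta(\ev f)$ if $n\ge2$, and $-z^{-1}\tau(f(q))$ if $n=1$.
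Now multiply by $-z$.
\end{proof}

\section{Marked complexes and dg modules}

We work in one of the following three settings.
\begin{itemize}
\item[(c), (sm)]
A \emph{module} is a Fr\'echet space $U$
with a continuous (resp. smooth) representation of $G$
and a topological automorphism $z$ such that $zgz^{-1}=\Phi(g)$.
All maps are continuous.
We write $\cG(U)$ and $\cH(U)$ for the complexes of continuous (resp. smooth)
inhomogeneous cochains of $G$ and $H$ with values in $U$.
\item[(inf)]
A \emph{module} is a vector space $U$ with a representation of $\fg$
and an automorphism $z$ such that $zXz^{-1}=\varphi(X)$.
We write $\cG(U)$ and $\cH(U)$ for the Chevalley-Eilenberg complexes of $\fg$ and $\fh$.
\end{itemize}
Of course, $\cH(U)$ is defined for any representation $U$ of $H$ or $\fh$.
The differentials are denoted by $d$, and restriction by $\rho:\cG(U)\to\cH(U)$.
The operator $z$ acts on $\cG(U)$ by transport of structure,
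and on $\cH(U)$ through its action on $U$. We have $\rho z=z\rho$.
Under the cup product, $\cG=\cG(\bR)$ and $\cH=\cH(\bR)$ are dg algebras,
$\cG(U)$ and $\cH(U)$ are right dg modules over them,
and $z$ and $\rho$ are multiplicative.

We use the following standard facts
(\cite[Chapter III]{Gui}, \cite[Chapter IX]{BW}, \cite{HM}, \cite[Chapter 1]{Fuks}).
\begin{enumerate}
\item[(F1)]
The functors $\cG$ and $\cH$ preserve short exact sequences.
For Fr\'echet spaces this says that continuous or smooth maps from a manifold
lift along a continuous linear surjection.
\item[(F2)] (Shapiro's lemma)
For a representation $L$ of $H$, let $I(L)$ be the space of continuous (resp. smooth) maps
$F:G\to L$ with $F(gh)=h^{-1}F(g)$.
In setting (inf), let $I(L)=\mathrm{Hom}_{U(\fh)}(U(\fg),L)$.
Then restriction followed by evaluation at $1$ is a quasi-isomorphism $\cG(I(L))\to\cH(L)$.
\item[(F3)]
For finite dimensional coefficients,
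the inclusion of smooth into continuous group cochains is a quasi-isomorphism.
\end{enumerate}

\begin{definition}
A \emph{marked complex} is a complex $(N,\delta)$ of modules in nonnegative degrees,
with an operator $e$ of degree $-1$ which commutes with $H$ (resp. $\fh$)
and satisfies $\delta e+e\delta=z-1$.
Morphisms are required to commute with $e$.
\end{definition}

By Lemma \ref{lem_homotopy}, $N_\ct$, $N_\sm$ and $N_\fo$ are marked complexes
in the settings (c), (sm) and (inf), respectively.
We may also regard $N_\sm$ as a marked complex in setting (inf).

\begin{construction}\label{const_C}
For a marked complex $N$, let $\cG(N)$ and $\cH(N)$ be the total complexes,
with differential $\partial=\delta+(-1)^nd$ on cochains with values in $N^n$.
Let $\xi$ and $u$ be symbols of degrees $1$ and $2$, and put
\begin{gather*}
\cC(N)=\cG(N)\oplus\xi\cG(N)\oplus u\cH(N),\\
D(f+\xi f'+u\phi)=\partial f+\xi\bigl((z-1)f-\partial f'\bigr)
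+u\bigl(\partial\phi+\rho f'-e\rho f\bigr).
\end{gather*}
Then $D^2(f+\xi f'+u\phi)=u(z-1-\partial e-e\partial)\rho f=0$.
Let $\cC=\cC(\bR)$, where $\bR$ is the trivial module in degree $0$.
For $a+\xi a'+ub\in\cC$, define
\begin{equation}\label{eq_product}
(f+\xi f'+u\phi)(a+\xi a'+ub)
=fa+\xi\bigl(f'z(a)+(-1)^{|f|}fa'\bigr)+u\bigl(\phi\rho(a)+\rho(f)b\bigr).
\end{equation}
This product is associative and satisfies the Leibniz rule.
The verification is direct, using $\rho z(a)=\rho(a)$ and
$(z-1)(fa)=((z-1)f)z(a)+f\,(z-1)a$.

Thus $\cC$ is a dg algebra with $\cC^0=\bR$,
and $N\mapsto\cC(N)$ is an exact functor to right dg $\cC$-modules.
When we need to distinguish setting (inf), we write $\cC_{\inf}$.
\end{construction}

For a dg $\cC$-module $M$ which is bounded below,
$M\otimes^{\mathbf L}_\cC\bR$ denotes the bar complex
$\bigoplus_{m\ge0}M\otimes(\cC^{>0}[1])^{\otimes m}$.
Its cohomology, graded by total degree, is $\Tor^\cC(M,\bR)$.
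It is invariant under quasi-isomorphisms of $\cC$ and of $M$ (\cite[\S6]{FHT}).
Projection onto the cochains of $\cG$-degree $0$ is a chain map $\cC(N)\to N$.
It is $\cC$-linear if $\cC^{>0}$ acts on $N$ by zero, and so it induces a natural map
\[
\alpha_N:\cC(N)\otimes^{\mathbf L}_\cC\bR\to N.
\]

\begin{lemma}\label{lem_conn}
We have $H^1(\cC)=0$.
If $H^j(M)=0$ for $j<n$, then $\Tor^\cC(M,\bR)$ vanishes in degrees less than $n$
and equals $H^n(M)$ in degree $n$.
\end{lemma}

\begin{proof}
If $a+\xi a'\in\cC^1$ is closed, then $a'=0$
and $a$ is a $\Phi$-invariant homomorphism from $G$ or $\fg$ to $\bR$.
It vanishes by (P3) or Lemma \ref{lem_words} (2).
So $D$ is injective on $\cC^1$.
Choosing a complement $B$ of $D\cC^1$ in $\cC^2$,
we obtain a quasi-isomorphic subalgebra $\bR\oplus B\oplus\cC^{\ge3}$.
In its bar complex, the part of length $m$ has no cohomology below degree $n+m$.
The assertion follows by filtering by length.
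\end{proof}

\begin{lemma}\label{lem_lowest}
Let $N$ be a marked complex.

(1)
The actions of $z$ and of $G$ (resp. $\fg$) on $H^*(N)$ are trivial.

(2)
Assume that $N^j=0$ for $j<n-1$ and that $\delta$ is injective on $N^{n-1}$.
Then $H^j(\cC(N))=0$ for $j<n$, and $H^n(\cC(N))\to H^n(N)$ is bijective.
\end{lemma}

\begin{proof}
(1)
Let $c$ be a cocycle. Then $(z-1)c=\delta ec$.
In setting (inf), it follows that $(1-\varphi)\fg$ acts on cohomology by zero,
and we apply Lemma \ref{lem_words} (2).

In the other settings, we have $(gzg^{-1}-1)c=\delta(geg^{-1}c)$.
If $(\gamma-1)c=\delta b$ and $(\gamma'-1)c=\delta b'$, then
\[
(\gamma\gamma'-1)c=\delta(\gamma b'+b),\qquad(\gamma^{-1}-1)c=-\delta(\gamma^{-1}b).
\]
Since $g\Phi(g)^{-1}=(gzg^{-1})z^{-1}$, Lemma \ref{lem_words} (1) shows that
near any point of $G$ we can write $gc-c=\delta b(g)$
with $b$ a continuous (resp. smooth) function of $g$.

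(2)
The first assertion is clear.
An element of $\cC(N)$ of degree $n$ has the form $y=c+b+\xi b'$
with $c\in N^n$, $b\in\cG^1(N^{n-1})$ and $b'\in N^{n-1}$.
The components of $Dy$ with values in $N^{n+1}$ and $N^n$ vanish if and only if
\begin{equation}\label{eq_lowest}
\delta c=0,\qquad\delta b=(-1)^{n+1}dc,\qquad\delta b'=(z-1)c.
\end{equation}
In that case $Dy$ takes values in $N^{n-1}$,
and $D^2y=0$ implies that $\delta$ annihilates each of its components. So $Dy=0$.

For a given cocycle $c$, the equations \eqref{eq_lowest} have exactly one solution $(b,b')$.
Uniqueness follows from the injectivity of $\delta$.
Existence follows from the proof of (1), as the local solutions glue by uniqueness.
Thus the $n$-cocycles of $\cC(N)$ and of $N$ correspond bijectively,
and so do the coboundaries.
\end{proof}

We say that a complex is \emph{of finite type}
if its cohomology is finite dimensional in each degree.

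\begin{proposition}\label{prop_recover}
Let $N$ be a marked complex, and assume that $\cC$ and $\cC(N)$ are of finite type.
Then $N$ is of finite type and $\alpha_N$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $Z^n\subseteq N^n$ be the closed submodule of cocycles.
The subcomplex $(\cdots\to N^{n-2}\to Z^{n-1})$ is stable under $e$, so the quotient
\[
N_{\ge n}=(N^{n-1}/Z^{n-1}\to N^n\to N^{n+1}\to\cdots)
\]
is a marked complex.
We have $N_{\ge0}=N$ and exact sequences of marked complexes
\[
0\to M_n\to N_{\ge n}\to N_{\ge n+1}\to0,\qquad M_n=(N^{n-1}/Z^{n-1}\to Z^n).
\]

Suppose inductively that $\cC(N_{\ge n})$ is of finite type.
By Lemma \ref{lem_lowest} (2), $H^n(N)$ is finite dimensional.
In the Fr\'echet settings, the open mapping theorem then shows that $\delta N^{n-1}$ is closed in $Z^n$.
So in every setting
\[
0\to N^{n-1}/Z^{n-1}\to Z^n\to H^n(N)\to0
\]
is an exact sequence of modules, and the last one is trivial by Lemma \ref{lem_lowest} (1).
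By (F1), the morphism $M_n\to H^n(N)[-n]$ induces a quasi-isomorphism
from $\cC(M_n)$ to the free module $H^n(N)[-n]\otimes\cC$.
This has two consequences.
First, $\cC(M_n)$ is of finite type, hence so is $\cC(N_{\ge n+1})$, and the induction continues.
Second, $\alpha_{M_n}$ is a quasi-isomorphism.

Therefore the cone of $\alpha_N$ is quasi-isomorphic to the cone of $\alpha_{N_{\ge n}}$ for every $n$.
By Lemma \ref{lem_conn}, the latter has no cohomology below degree $n-1$.
Letting $n$ tend to infinity, we see that the cone of $\alpha_N$ is acyclic.
\end{proof}

\section{Reduction to finite dimensional coefficients}

\begin{construction}\label{const_CA}
Let $v$ be a symbol of degree $1$. In each of the three settings, put
\[
\cC(\cA)=\cG(W)\oplus\xi\cG(W)\oplus v\cH(V)\oplus u\cH(W)
\]
with the differential
\[
D(f+\xi f'+v\psi+u\phi)
=df+\xi\bigl((z-1)f-df'\bigr)+v(\varepsilon\rho f-d\psi)+u(d\phi+\rho f'+\tau\psi).
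\]
We have $D^2=0$ since $\tau\varepsilon=1-z$.
Formula \eqref{eq_product} and the rule $(v\psi)(a+\xi a'+ub)=v\psi\rho(a)$
make $\cC(\cA)$ a dg $\cC$-module.
\end{construction}

In this section, $N$ is one of the quandle cochain complexes,
regarded as a marked complex in one of the ways listed before Construction \ref{const_C}.
Consider the chain maps
\[
\Sh_n=\ev\circ\rho:\cG(N^{n+1})\to\cH(L^n)\qquad(n\ge0).
\]
For a chain map $\beta:A\to B$, we write $\Fib(\beta)=A\oplus B[-1]$ for its mapping fiber.

\begin{lemma}\label{lem_shapiro}
(1)
The maps $\ev$ are surjective.
For $N_\ct$, $N_\sm$ and $N_\fo$ in the settings (c), (sm) and (inf), respectively,
the maps $\Sh_n$ are quasi-isomorphisms.

(2)
Assume that $Q$ is simply-connected and that $H^i(Q;\bR)=0$ (singular cohomology) for $1\le i\le k$.
Then, for $N_\sm$ in setting (inf), $H^j(\Fib(\Sh_n))=0$ for $j\le k$.
\end{lemma}

\begin{proof}
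(1)
To $f\in N^{n+1}$ associate the function $F(g)=\ev(g^{-1}f)$, that is,
\[
F(g)(y_1,\dots,y_n)=g^{-1}f(gq,gy_1,\dots,gy_n).
\]
The conditions that $f$ vanishes on the diagonals say exactly that $F$ takes values in $L^n$.
Using local sections of $G\to Q$, we obtain $N^{n+1}\cong I(L^n)$
in the continuous and smooth cases.

In the formal case, take a complement $\mathfrak m$ of $\fh$ in $\fg$.
The same formula with $g=\exp X$, $X\in\mathfrak m$, identifies $N^{n+1}_\fo$
with the space of $L^n$-valued power series on $\mathfrak m$.
By the Poincar\'e-Birkhoff-Witt theorem,
this means that the $\fg$-map $N^{n+1}_\fo\to I(L^n)$ induced by $\ev$ is bijective.

In all cases $\ev$ becomes evaluation at $1$, which is surjective, and (F2) applies.

(2)
Write $L=L^n$, and let $\pi:G\to Q$ be the projection.
The right invariant trivialization of $TG$ identifies $C^*(\fg;N^{n+1}_\sm)$
with the complex $\Omega^*(G;L)^H$ of $H$-equivariant $L$-valued differential forms on $G$.
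The map $\Sh_n$ becomes restriction to the fiber $\pi^{-1}(q)=H$.

The assignment $O\mapsto\Omega^*(\pi^{-1}O;L)^H$ is a complex of fine sheaves on $Q$.
If $O$ is diffeomorphic to a Euclidean space, then $\pi^{-1}O\cong O\times H$.
By the homotopy formula of the Poincar\'e lemma,
restriction to any fiber over $O$ is then a quasi-isomorphism.
As $Q$ is simply-connected, a good cover gives a spectral sequence
\[
E_2^{ab}=H^a(Q;H^b(\fh;L))\Rightarrow H^{a+b}(\fg;N^{n+1}_\sm).
\]
Here $H^b(\fh;L)$ is a constant coefficient group, with no topology,
and the edge map is induced by $\Sh_n$.
We have $E_2^{ab}=0$ for $1\le a\le k$.
So the edge map is bijective in degrees less than $k$ and injective in degree $k$.
\end{proof}

Write $f_n$ for the component of $f\in\cG(N)$ with values in $N^n$, and similarly for $\cH(N)$.
Define
\[
\Pi:\cC(N)\to\cC(\cA),\qquad
\Pi(f+\xi f'+u\phi)=f_0+\xi f'_0+v\Sh_0(f_1)+u\phi_0.
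\]
This is a homomorphism of dg $\cC$-modules,
because $\ev\circ\delta=\varepsilon$ on $N^0$ and $-e=\tau\circ\ev$ on $N^1$.
It is surjective, because $\ev:N^1\to V$ has a linear section
and $V$-valued cochains extend from $H$ to $G$, or from $\fh$ to $\fg$.

\begin{proposition}\label{prop_filtration}
The complex $\Ker\Pi$ has a filtration, finite in each degree,
whose successive quotients are quasi-isomorphic to
$\Fib(\Sh_n)[-n-1]$ and $\Fib(\Sh_n)[-n-2]$, for $n\ge0$.
\end{proposition}

\begin{proof}
Put $\cF^0=\Ker\Pi$ and
\[
\cF^n=\cG(N^{>n})\oplus\xi\cG(N^{>n})\oplus u\cH(L^n\oplus N^{>n})\qquad(n\ge1).
\]
These are subcomplexes, since $e(N^{n+1})\subseteq L^n$ for $n\ge1$.
In a fixed degree, $\cF^n$ vanishes for large $n$.

For every $n\ge0$, the quotient $\cF^n/\cF^{n+1}$ contains the subcomplex
\[
\xi\cG(N^{n+1})\oplus u\cH(N^{n+1}/L^{n+1}),
\]
whose two summands are joined by $\rho$.
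Under the isomorphism $\ev:N^{n+1}/L^{n+1}\to L^n$,
this is $\Fib(\Sh_n)[-n-2]$, up to signs.

For $n\ge1$, the quotient by this subcomplex is $\cG(N^{n+1})\oplus u\cH(L^n)$,
and the summands are joined by $-e\rho=z\circ\Sh_n$.
This is isomorphic to $\Fib(\Sh_n)[-n-1]$.
For $n=0$, the quotient is $(\Ker\Sh_0)[-1]$.
It is quasi-isomorphic to $\Fib(\Sh_0)[-1]$, since $\Sh_0$ is surjective.
\end{proof}

\begin{corollary}\label{cor_reduction}
In the situation of Lemma \ref{lem_shapiro} (1), $\Pi$ is a quasi-isomorphism.
In the situation of Lemma \ref{lem_shapiro} (2), $H^j(\Ker\Pi)=0$ for $j\le k+1$. \qed
\end{corollary}

\section{Main theorem}

We first explain how $\cC_{\inf}$ and $\cC_{\inf}(\cA)$ are obtained from a Lie-Yamaguti algebra.
Let $Q$ be a regular $s$-manifold and $\cA$ a regular module,
and put $(T,\sigma)=(T_qQ,d_qs_q)$.
By \cite[\S\S4, 5]{Tak20}, $V$ is a representation of the infinitesimal $s$-manifold $(T,\sigma)$,
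and $\cA$ is a regular $s$-manifold whose infinitesimal algebra is the split extension $T\oplus V$.
Let $\fg(T\oplus V)$ be the standard enveloping Lie algebra of $T\oplus V$,
with the automorphism $z$ induced by $(\sigma,\eta_{qq})$.

\begin{proposition}\label{prop_LY}
For the $\Phi$-space of Lemma \ref{lem_exist}, we have $\fg(T\oplus V)=W\rtimes\fg$.
Here $\fg$ is the subalgebra generated by $T$,
$\fh=\fg^z$, and $W$ is the ideal generated by $V$.
Furthermore, $W=V\oplus W^z$, the map $\varepsilon$ is the projection to $V$,
and $\tau=(1-z)|_V$.
\end{proposition}

\begin{proof}
Each symmetry $s_{(x,a)}$ of $\cA$ is $\eta_x$ followed by
translation by a section in $G\tau(V)$, and all these sections occur.
Hence $\Tr(\cA)=W\rtimes G$.

The Lie algebra of the transvection group of a connected regular $s$-manifold
is the standard enveloping algebra of its tangent space $\mathfrak m$.
Indeed, $\mathfrak m$ is the image of $1-\varphi$,
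the ideal $\mathfrak m+[\mathfrak m,\mathfrak m]$ is everything by Lemma \ref{lem_words} (2),
and the action is effective; see \cite[Theorem III.30]{Kow} or \cite[\S2]{Tak24}.
This proves $\fg(T\oplus V)=W\rtimes\fg$, and the same argument gives $\fg=T+[T,T]$.

Since $\varepsilon\tau=1-z$ is invertible on $V$,
\eqref{eq_te} gives $\Ker\varepsilon=W^z$ and $W=\tau(V)\oplus W^z$.
The summand $\tau(V)=(1-z)W$ is identified by $\varepsilon$
with the subspace $V$ of the tangent space of $\cA$, and it generates $W$ under $\fg$.
The remaining assertions follow.
\end{proof}

\begin{theorem}\label{thm_main}
Let $Q$ be a connected transitive smooth quandle, $\cA$ a linear quandle module over $Q$,
and $(G,H,\Phi)$ a $\Phi$-space for $\cA$.

(1)
Assume that $\pi_1(Q)$ is virtually polycyclic,
as is the case for regular $s$-manifolds and quandle varieties over $\bC$.
Then
\[
H^*_\sm(Q;\cA)\cong H^*_\ct(Q;\cA)\cong\Tor^\cC(\cC(\cA),\bR),
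\]
where $\cC$ and $\cC(\cA)$ may be formed from either continuous or smooth group cochains.
These spaces are finite dimensional in each degree.

(2)
We have $H^*_\fo(Q;\cA)\cong\Tor^{\cC_{\inf}}(\cC_{\inf}(\cA),\bR)$,
which is finite dimensional in each degree.
For a regular module over a regular $s$-manifold,
it is obtained from the representation $V$ of $(T_qQ,d_qs_q)$ by Proposition \ref{prop_LY}.

(3)
If $Q$ is simply-connected and $H^i(Q;\bR)=0$ (singular cohomology) for $1\le i\le k$,
then the Taylor expansion $H^n_\sm(Q;\cA)\to H^n_\fo(Q;\cA)$
is bijective for $n\le k$ and injective for $n=k+1$.
\end{theorem}

\begin{proof}
(1)
Work in setting (c) or (sm), and let $N$ be the corresponding quandle cochain complex.
By Lemmas \ref{lem_finite} and \ref{lem_W} and (F3), $\cC$ and $\cC(\cA)$ are of finite type.
By Corollary \ref{cor_reduction}, so is $\cC(N)$.
Proposition \ref{prop_recover} now shows that $N$ is of finite type,
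and we have quasi-isomorphisms
\[
N\xleftarrow{\ \alpha_N\ }\cC(N)\otimes^{\mathbf L}_\cC\bR
\xrightarrow{\ \Pi\ }\cC(\cA)\otimes^{\mathbf L}_\cC\bR.
\]
The inclusions of smooth into continuous cochains
map this diagram for (sm) to the one for (c).
On the right hand term they induce a quasi-isomorphism by (F3).
Hence $N_\sm\to N_\ct$ is a quasi-isomorphism.

(2)
The same argument applies to $N_\fo$ in setting (inf),
where $\cC$ and $\cC(\cA)$ are finite dimensional.

(3)
We work in setting (inf).
The Taylor expansion $\theta:N_\sm\to N_\fo$ is a morphism of marked complexes.
So $M=\Fib(\theta)$ is a marked complex with the operator $(e,-e)$,
and $\cC(M)$ is isomorphic to the fiber of $\cC(\theta)$.
Write $\Pi_\sm$ and $\Pi_\fo$ for the maps $\Pi$ of the two complexes.
Then $\Pi_\sm=\Pi_\fo\circ\cC(\theta)$, and $\Pi_\fo$ is a quasi-isomorphism.
Thus $\cC(M)$ is quasi-isomorphic to $\Ker\Pi_\sm$,
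and $H^j(\cC(M))=0$ for $j\le k+1$ by Corollary \ref{cor_reduction}.

Suppose that $M$ is not acyclic, and let $n$ be minimal with $H^n(M)\ne0$.
The map $M\to M_{\ge n}$ to the truncation used in Proposition \ref{prop_recover} is a quasi-isomorphism,
and in setting (inf) it remains one after applying $\cC$.
By Lemma \ref{lem_lowest} (2), $H^n(\cC(M))\cong H^n(M)\ne0$, so $n\ge k+2$.
The assertion follows from the long exact sequence of $\theta$.
\end{proof}

In particular, if $Q$ is a contractible regular $s$-manifold,
then the whole cohomology of a regular module is calculated by the finite dimensional data of Proposition \ref{prop_LY}.
If $Q$ is simply-connected with vanishing second Betti number,
then every formal abelian extension of $Q$ by $\cA$ integrates to a smooth one,
uniquely up to equivalence.
We do not compare $H^*_\fo$ with the cohomology groups defined by Yamaguti (\cite{Yam69}).

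\section{Symmetric spaces and conjugacy classes}

\subsection{Trivial coefficients}

For the trivial module we have $W=0$, so that $\cC(\cA)=v\cH$,
and we can take $G=\Tr(Q)$. Put
\[
P_Q(t)=\sum_{n\ge1}\dim H^n_\ct(Q;\bR)\,t^n.
\]
For a compact subgroup $K$ of $G$, let $C^*(\fg,K)=(\bigwedge(\fg/\mathfrak k)^*)^K$
be the relative Chevalley-Eilenberg algebra.

\begin{theorem}\label{thm_elliptic}
Let $Q$ be a connected regular $s$-manifold such that $d_qs_q$ preserves an inner product,
and let $G=\Tr(Q)$.
Then $H$ has finitely many components,
and there are maximal compact subgroups $K_H\subseteq H$ and $K\subseteq G$
with $K_H\subseteq K=\Phi(K)$.
Put
\[
R=C^*(\fg,K)^\Phi,\qquad F=\Tor^R(C^*(\fh,K_H),\bR),
\]
and let $f(t)$ be the Poincar\'e series of $F$. Then
\[
H^*_\ct(Q;\bR)\cong F[-1]\otimes\bigoplus_{m\ge0}(F^{>0}[-1])^{\otimes m},
\qquad P_Q(t)=\frac{tf(t)}{1+t-tf(t)}.
\]
\end{theorem}

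\begin{proof}
We have $\fg=T_qQ\oplus\fh$ and $\varphi=d_qs_q\oplus1$.
So the closure $\Lambda$ of $\langle\Phi\rangle$ in $\mathrm{Aut}(G)$ is a compact abelian Lie group.
By \cite[Chapter XV, Theorem 3.1]{Hoch}, every compact subgroup of $G\rtimes\Lambda$
lies in a maximal one $K'$,
and $G\rtimes\Lambda$ is diffeomorphic to the product of $K'$ and a vector space,
equivariantly for conjugation by $K'$ and a linear action on the vector space.
Taking $K'\supseteq\Lambda$, we see that $G^\Lambda=G^\Phi$ has finitely many components,
and hence so does its open subgroup $H$.
Now choose $K_H$, take $K'\supseteq K_H\times\Lambda$ and put $K=K'\cap G$.

We recall van Est's theorem at the level of cochains (\cite{HM}, \cite[Chapter III]{Gui}).
Consider the smooth cochains of $G$ which, in homogeneous form,
descend to powers of $G/K$ and vanish when two consecutive arguments agree.
They form a dg subalgebra of $\cG$.
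Both its inclusion into $\cG$ and the differentiation map to $C^*(\fg,K)$
are quasi-isomorphisms of dg algebras.
The same holds for $(H,K_H)$, and these maps commute with $z$ and $\rho$.
We may therefore take $\cG=C^*(\fg,K)$ and $\cH=C^*(\fh,K_H)$
in Constructions \ref{const_C} and \ref{const_CA}.

Now $z$ acts semisimply on $\cG$, so $\cC$ is quasi-isomorphic to its subalgebra
\[
\cC'=R\oplus J,\qquad J=\xi R\oplus u\cH.
\]
Here $R$ is a commutative dg subalgebra, $J$ is a dg ideal with $J^2=0$,
and $J[1]=\Fib(\rho:R\to\cH)$.
The ideal $J$ acts by zero on $v\cH$.
As in Lemma \ref{lem_conn} we have $H^1(R)=0$,
so $F$ is finite dimensional in each degree, $F^{<0}=0$ and $F^0=\bR$.

Replace $J$ and $\cH$ by semifree resolutions $\tilde J$ and $\tilde\cH$ over $R$.
The algebra $R\oplus\tilde J$ is quasi-isomorphic to $\cC'$,
and we calculate Tor over it by the bar complex relative to $R$.
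All products involving $\tilde J$ vanish, so this complex is the direct sum
\[
\bigoplus_{m\ge0}\tilde\cH[-1]\otimes_R\tilde J[1]^{\otimes_Rm}\otimes_R\bR
=(\tilde\cH\otimes_R\bR)[-1]\otimes\bigoplus_{m\ge0}(\tilde J[1]\otimes_R\bR)^{\otimes m}.
\]
The cohomology of $\tilde\cH\otimes_R\bR$ is $F$.
The complex $\tilde J[1]\otimes_R\bR$ is quasi-isomorphic to the fiber of
$\bR\to\tilde\cH\otimes_R\bR$, so its cohomology is $F^{>0}[-1]$.
Theorem \ref{thm_main} (1) gives the first formula,
and hence $P_Q=tf/(1-t(f-1))$.
\end{proof}

\begin{example}\label{ex_symmetric}
If $G$ is compact, then $f=1$, and $H^n_\ct(Q;\bR)=0$ for $n\ge2$;
compare \cite[\S6]{Nos18}.

Let $Q=G/K$ be a Riemannian symmetric space of noncompact type,
and $Q_u$ its simply-connected compact dual.
Then $C^*(\fg,K)$ is the singular cohomology ring $H^*(Q_u;\bR)$ with zero differential,
and $\Phi$ acts by $(-1)^p$ in degree $p$. Hence
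\[
F=\Tor^{H^{\mathrm{even}}(Q_u;\bR)}(\bR,\bR).
\]
If $G$ and $K$ have the same rank, the cohomology of $Q_u$ is even.
Since $Q_u$ is formal, the Eilenberg-Moore theorem gives $F\cong H^*(\Omega Q_u;\bR)$.
For the real and complex hyperbolic spaces we obtain the following.
\[
\begin{array}{c|c|c|c}
Q&Q_u&f(t)&P_Q(t)\\ \hline
\mathbb H^{2m+1}_\bR&S^{2m+1}&1&t\\
\mathbb H^{2m}_\bR&S^{2m}&1/(1-t^{2m-1})&t/(1-t^{2m-1}-t^{2m})\\
\mathbb H^m_\bC&\bC P^m&(1+t)/(1-t^{2m})&t/(1-t-t^{2m})
\end{array}
\]
In particular, $\dim H^n_\ct(\mathbb H^2_\bR;\bR)$ is the $n$-th Fibonacci number.
\end{example}

\begin{example}
The range in Theorem \ref{thm_main} (3) cannot be improved in general.
The sphere $S^2$ and the hyperbolic plane have the same complexified data $(\fg,\fh,\varphi)$.
By parts (2) and (3) of the theorem, $\dim H^2_\fo(S^2;\bR)=1$, whereas $H^2_\sm(S^2;\bR)=0$.
\end{example}

The next example includes the parabolic quandle, which is not a regular $s$-manifold.

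\begin{proposition}
Let $Q$ be the conjugacy class of $p\in\mathrm{PSL}_2(\bC)$, where $p^2\ne1$,
with the operation $x\rhd y=xyx^{-1}$.
If $p$ is parabolic, then $P_Q(t)=t/(1-2t)$.
Otherwise $P_Q(t)=t/(1-t-t^2)$.
\end{proposition}

\begin{proof}
Take $G=\mathrm{PSL}_2(\bC)$, let $\Phi$ be conjugation by $p$, and let $H$ be the centralizer of $p$.
This is a $\Phi$-space since $G$ is simple, and $\pi_1(Q)$ is finite.
We have $H\cong\bC$ in the parabolic case and $H\cong\bC^*$ otherwise.
So the Poincar\'e polynomial $h(t)$ of $\cH$ is $(1+t)^2$ or $1+t$, respectively.

The cohomology of $\cG$ is that of $S^3$, and $z$ acts on it trivially.
Hence $\cC/u\cH=\cG\oplus\xi\cG$ has one class in each of the degrees $0,1,3,4$.
The connecting map to $H^*(u\cH)$ sends the class of degree $1$ to $u$.
This map factors through the corresponding complex for a Borel subgroup containing $H$.
The continuous cohomology of a Borel subgroup vanishes in degrees $\ge2$,
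so the classes of degrees $3$ and $4$ are sent to zero.
Thus $H^{>0}(\cC)$ has Poincar\'e polynomial $t^3+t^4+t^2(h-1)$,
and lies in degrees $3$ and $4$.
The cohomology of $v\cH$ lies in degrees $1$ to $3$.

Transfer the structures to minimal strictly unital $A_\infty$-structures
on $H^*(\cC)$ and $H^*(v\cH)$ (\cite{Keller}).
For $m\ge2$ and $a_i\in H^{>0}(\cC)$, the operation $\mu_m(y,a_1,\dots,a_{m-1})$
raises the degree of $y$ by at least $3(m-1)+2-m\ge3$.
It therefore vanishes for $y$ in $H^{>0}(\cC)$ or $H^*(v\cH)$.
So the bar differential is zero, and
\[
P_Q(t)=\frac{th}{1-t^2-t^3-t(h-1)}.
\]
The denominator is $(1+t)^2(1-2t)$ or $(1+t)(1-t-t^2)$, respectively.
\end{proof}

\subsection{A Whitehead lemma}

\begin{corollary}
Let $\cA$ be a regular module over a connected regular $s$-manifold $Q$.
Assume that it has a $\Phi$-space with $G$ semisimple and $W^G=0$.
Then
\[
H^1_\ct(Q;\cA)=0,\qquad H^2_\ct(Q;\cA)\cong(W^z)^H.
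\]
If $H$ is compact, then $H^n_\ct(Q;\cA)\cong(W^z)^H\otimes H^{n-1}_\ct(Q;\bR)$ for all $n\ge2$.
\end{corollary}

\begin{proof}
The complex $\cG(W)$ is acyclic, by van Est's theorem
and the vanishing of relative Lie algebra cohomology
of a semisimple Lie algebra with coefficients in a nontrivial simple module (\cite{BW}).
By regularity, $\tau$ is injective and $W=\tau(V)\oplus W^z$.
Hence the inclusion of the submodule $u\cH(W^z)$ into $\cC(\cA)$ is a quasi-isomorphism,
and the first assertion follows from Lemma \ref{lem_conn}.
If $H$ is compact, then $(W^z)^H\otimes u\cH\to u\cH(W^z)$ is a quasi-isomorphism of $\cC$-modules.
We conclude by comparing $u\cH$ with the module $v\cH$ for trivial coefficients.
\end{proof}

\begin{example}
The derivative of $\rhd$ makes the tangent bundle $TQ$ a regular module,
and $H^2_\sm(Q;TQ)$ is the space of first order deformations of $\rhd$ modulo vector fields.
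Take $G=\Tr(Q)$.
The sections $\tau(a)$ are the vector fields given by $(1-\varphi)\fg$,
so $W=\fg$ by Lemma \ref{lem_words} (2).
If $G$ is semisimple, we obtain $H^2_\sm(Q;TQ)\cong\fh^H$.
Thus the only first order deformations are those which move $s_q$ by central elements of $H$.
For an irreducible Riemannian symmetric space of noncompact type,
$H^*_\sm(Q;TQ)$ vanishes in all degrees unless $Q$ is Hermitian.
In the Hermitian case, its Poincar\'e series is $tP_Q(t)$.
\end{example}

\end{document}
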